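\documentclass[11pt,letterpaper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\m}{\mathcal}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Ree}{\mathbb{R}}
\newcommand{\Hee}{\mathbb{H}}
\newcommand{\ex}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\title{Isotropic Vectors and the F-Theory/Heterotic String Duality\\ in Eight Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}

F-theory on an elliptic $K3$ surface with section is expected to describe the same eight-dimensional physics as the heterotic string on a two-torus \cite{vafa}. For a geometer, this is a prediction about two moduli spaces. One parameterizes $K3$ surfaces, the other flat tori carrying a flat connection and a B-field, and the two should agree where the torus is large. Clingher and Morgan \cite{cm} turned the prediction into a theorem by showing that both spaces are modeled on the same theta fibration. We give here a short proof of their result.

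We begin with the heterotic side. Let $\Lambda$ be one of the two even, unimodular, positive-definite lattices of rank $16$, namely $E_8\oplus E_8$ or $\Gamma_{16}$. Let $G$ be $(E_8\times E_8)\rtimes\Zee_2$ or ${\rm Spin}(32)/\Zee_2$ accordingly. We write $z\cdot z'$ for the complex bilinear pairing on $\Lambda_\Cee$, and put $z^2=z\cdot z$ and $\ex(s)=\exp(2\pi i s)$. Let $\Pi$ be the group of transformations of $X=\Hee\times\Lambda_\Cee$ of the form
\begin{equation}
\label{pi}
\gamma(\tau,z)=\left(\frac{a\tau+b}{c\tau+d},\ \frac{wz+q_1+\tau q_2}{c\tau+d}\right),
\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\in{\rm SL}_2(\Zee),\quad w\in O(\Lambda),\quad q_1,q_2\in\Lambda .
\end{equation}
The quotient $\m M_{E,G}=\Pi\backslash X$ classifies elliptic curves with a flat $G$-connection whose holonomy lies in a maximal torus \cite{fmw}. The theta series
$$
\Theta(\tau,z)=\sum_{\lambda\in\Lambda}\ex\left(z\cdot\lambda+\tfrac12\tau\lambda^2\right)
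$$
determines nowhere vanishing holomorphic automorphy factors $\varphi_\gamma$ by the rule
\begin{equation}
\label{phi}
\Theta(\gamma x)=(c\tau+d)^8\,\varphi_\gamma(x)\,\Theta(x),\qquad x=(\tau,z)\in X .
\end{equation}
The {\bf character fibration} $\m Z\to\m M_{E,G}$ is the quotient of $X\times\Cee$ by the action
\begin{equation}
\label{action}
\gamma(x,t)=(\gamma x,\ \varphi_\gamma(x)\,t),
\end{equation}
and $\m Z^*$ denotes the part where $t\neq0$. By the classical transformation laws \cite{kp}, the values of $\varphi_\gamma$ on ${\rm SL}_2(\Zee)$, on the translations and on $O(\Lambda)$ are, respectively,
\begin{equation}
\label{values}
\ex\left(\frac{c\,z^2}{2(c\tau+d)}\right),\qquad
\ex\left(-q_2\cdot z-\tfrac12\tau q_2^2\right),\qquad 1 .
\end{equation}
These are the factors by which $\m Z$ is defined in \cite[\S5.4]{cm} (see also Remark \ref{eta}). We list them only so that the reader can recognize the fibration; the proofs use (\ref{phi}) alone. The relevance of $\m Z$ to string theory comes from an earlier result of Clingher, which we quote in the form used in \cite{cm}.

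\begin{teo}[\cite{clingher}]
\label{het}
The moduli space $\m M^G_{\rm het}$ of classical heterotic vacua on the two-torus is a holomorphic $\Cee^*$-fibration over $\m M_{E,G}$, and as such it is isomorphic to $\m Z^*$.
\end{teo}

On the F-theory side one has the moduli space $\m M_{K3}$ of elliptic $K3$ surfaces with section. Its Type II partial compactification $\overline{\m M}_{K3}$ has one boundary divisor $\m D$ for each choice of $\Lambda$. Attached to $\m D$ is a $\Cee^*$-fibration $\m P\to\m D$, the {\bf parabolic cover}, which comes with a preferred way of adding a zero-section. The main theorem of \cite{cm} is the following.

\begin{teo}
\label{main}
For both choices of $\Lambda$ there is an isomorphism $\m D\simeq\m M_{E,G}$, and it is covered by a holomorphic isomorphism of Seifert $\Cee^*$-fibrations $\m P\simeq\m Z^*$.
\end{teo}

\noindent Theorems \ref{het} and \ref{main} identify $\m M^G_{\rm het}$ with $\m P$. This leads to the duality statement of \cite{cm}:

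\begin{teo}
\label{duality}
A punctured open neighborhood of $\m D$ in $\overline{\m M}_{K3}$ is holomorphically isomorphic to a punctured open neighborhood of the zero-section of $\m P\simeq\m M^G_{\rm het}$.
\end{teo}

The proof of Theorem \ref{main} in \cite{cm} writes the integral parabolic group in block matrices and decomposes it. It then trivializes the fibration by perturbing a map of Narain, computes the automorphy factors on three families of generators, and compares them with (\ref{values}). The shortest version of this argument that we know uses Gritsenko's embedding of the Jacobi group in the parabolic group \cite{gritsenko}, \cite[\S1]{cg}. It too rests on explicit matrices for the Heisenberg group and on the computation of their action. The parabolic group and the boundary divisor for general lattices are treated in \cite{zemel} and \cite{ma}. To pass to Theorem \ref{duality}, \cite{cm} invokes the reduction theory of \cite{amrt}. An explicit large complex structure region was later given by Clingher and Doran \cite{cd}.

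Our proof computes no automorphy factor and uses no reduction theory. The divisor $\m D$ comes from an isotropic plane $V$ in the period lattice, and the argument consists of three observations.
\begin{enumerate}
\item The projection $\m P\to\m D$ restricts a period, viewed as a linear form, to $V^\perp$. Up to sign, $\Pi$ is the group of isometries of $V^\perp$ that preserve the orientation of $V$.
\item The series $\Theta$, divided by the fiber coordinate, is a sum over isotropic lattice vectors which depends only on an oriented basis of $V$. Poisson summation shows that it does not depend on the basis either. It is therefore invariant under the whole parabolic group, and this invariance is Theorem \ref{main}.
\item Lattice vectors of Hodge norm less than $1$ are mutually orthogonal. Near $\m D$ they span $V$, so a period close to $\m D$ determines $V$. This gives Theorem \ref{duality}.
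\end{enumerate}

The ingredients have precedents. Looijenga \cite[\S1]{looijenga} describes boundary components through linear projections. Writing a theta series as a sum over isotropic vectors of a Lorentzian lattice is familiar from the work of Kac and Peterson \cite{kp}. Viewing a Jacobi form as a modular form for the parabolic group is Gritsenko's approach. Singling out a sublattice by means of short vectors is a standard device; compare \cite{grayson}. What we add is the use of the intrinsic sum to \emph{deduce} how the parabolic group acts on the fibers, and the resulting short route to both theorems.

Section \ref{review} fixes the definitions, and sections \ref{base}, \ref{theta} and \ref{nbhd} carry out the three steps. No result of \cite{cm} is assumed. Theorem \ref{het}, which is an outside input in \cite{cm} as well, is used only to rename $\m Z^*$ as $\m M^G_{\rm het}$ in Theorem \ref{duality}. The interpretation of $\m D$ through stable $K3$ surfaces in \cite[\S3]{cm} is a separate result, which we neither use nor reprove.

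\section{Review of the Parabolic Cover}
\label{review}

\subsection{Periods and the Type II Boundary}
\label{periods}

Let $L$ be the even unimodular lattice of signature $(2,18)$, with pairing $(\ ,\ )$ and isometry group $\Gamma$. Put
$$
\Omega^\vee=\{[\omega]\in\mathbb P(L_\Cee)\mid(\omega,\omega)=0\},\qquad
\Omega=\{[\omega]\in\Omega^\vee\mid(\omega,\bar\omega)>0\}.
$$
As in \cite{cm}, we identify $\m M_{K3}$ with $\Gamma\backslash\Omega$ through the period map.

Let $V\subset L$ be a primitive isotropic sublattice of rank two, with stabilizer $\Gamma_V\subset\Gamma$. Fix a basis $e,f$ of $V$ and use it to orient $V$. The skew-adjoint endomorphism
$$
N(u)=(u,e)f-(u,f)e
$$
has square zero and depends on the basis only through a sign. Let $U_\Cee$ and $U_\Zee$ be the groups of isometries $\exp(sN)=1+sN$ with $s\in\Cee$ and $s\in\Zee$, respectively. Set
$$
\Omega(V)=U_\Cee\cdot\Omega\subset\Omega^\vee,\qquad \m B(V)=\Omega(V)/U_\Cee .
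$$
The parabolic cover is the projection
\begin{equation}
\label{cover}
\m P=\Gamma_V\backslash\Omega(V)\ \longrightarrow\ \m D=\Gamma_V\backslash\m B(V).
\end{equation}
As the coordinates below will show, $\Omega(V)/U_\Zee\to\m B(V)$ is a $\Cee^*$-bundle which contains $\Omega/U_\Zee$ as a bundle of punctured discs. The zero-section is the copy of $\m B(V)$ that fills in the punctures. By definition, $\overline{\m M}_{K3}$ is obtained from the resulting disc bundles, one for each $V$, by making the identifications induced by $\Gamma$. It carries the quotient topology, and its boundary has one divisor $\m D$ for each $\Gamma$-orbit of sublattices $V$.

\subsection{Coordinates}

\begin{lem}
\label{split}
Let $u_1,u_2$ be a basis of a primitive isotropic sublattice of an even unimodular lattice $M$. There are $u_1',u_2'\in M$ with $(u_i,u_j')=\delta_{ij}$ and $(u_i',u_j')=0$.
\end{lem}

\begin{proof}
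By primitivity and unimodularity, some $y\in M$ has $(y,u_1)=1$ and $(y,u_2)=0$. Put $u_1'=y-\frac12(y,y)u_1$. The orthogonal complement of the hyperbolic plane $\langle u_1,u_1'\rangle$ is even and unimodular, and $u_2$ is primitive in it. The same construction there gives $u_2'$.
\end{proof}

Applying the lemma to $e,f\in L$ gives vectors $e',f'$ and an orthogonal decomposition
$$
L=\langle e,e'\rangle\oplus\langle f,f'\rangle\oplus\Lambda,\qquad V^\perp=V\oplus\Lambda .
$$
With the pairing $\lambda\cdot\lambda'=-(\lambda,\lambda')$, the last summand is even, unimodular and positive-definite of rank $16$. Both such lattices occur, because $L$ is unique up to isometry. The decomposition shows that they label the $\Gamma$-orbits of sublattices $V$.

Let $\Omega^+(V)$ be the set of $[\omega]\in\Omega^\vee$ for which $(\omega,\cdot)\colon V_\Ree\to\Cee$ is an orientation-preserving real isomorphism. Define $\Omega^-(V)$ likewise, with the orientation reversed. Scale a point of $\Omega^+(V)$ so that $(\omega,e)=1$, and define $\tau\in\Hee$, $z\in\Lambda_\Cee$ and $\rho\in\Cee$ by
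\begin{equation}
\label{coord}
(\omega,f)=\tau,\qquad(\omega,\lambda)=z\cdot\lambda\quad(\lambda\in\Lambda),\qquad(\omega,f')=\rho .
\end{equation}
The equation $(\omega,\omega)=0$ determines the remaining coordinate $(\omega,e')$, and gives
\begin{equation}
\label{omega}
\omega=\omega(\tau,z,\rho)=e'+\tau f'-z+\rho f+\left(\tfrac12z^2-\tau\rho\right)e .
\end{equation}
Thus $\Omega^+(V)\simeq X\times\Cee$. Since $N\omega=f-\tau e$, the element $\exp(sN)$ acts by $\rho\mapsto\rho+s$. Consequently
\begin{equation}
\label{triv}
\Omega^+(V)/U_\Cee\simeq X,\qquad
\Omega^+(V)/U_\Zee\simeq X\times\Cee^*,\quad\text{with fiber coordinate } t=\ex(-\rho).
\end{equation}
From (\ref{omega}) we also find
\begin{equation}
\label{vol}
(\omega,\bar\omega)=2(\im\omega,\im\omega)=4v\im\tau,
\qquad\text{where}\quad v=\im\rho-\frac{(\im z)^2}{2\im\tau}.
\end{equation}
So $\Omega\cap\Omega^+(V)$ is the region $v>0$, and the zero-section is attached at $\ex(\rho)=0$.

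We claim that $\Omega(V)=\Omega^+(V)\sqcup\Omega^-(V)$. If $[\omega]\in\Omega$, the real vectors orthogonal to $\omega$ form a negative-definite space, which meets $V_\Ree$ only in $0$. Hence $\Omega\subset\Omega^+(V)\sqcup\Omega^-(V)$. Both pieces are $U_\Cee$-stable, and every orbit in $\Omega^+(V)$ meets $\Omega$ by (\ref{vol}). The same holds for $\Omega^-(V)$, because the element of $\Gamma_V$ that changes the signs of $f$ and $f'$ exchanges the two pieces. This proves the claim. Writing $\Gamma_V^+$ for the subgroup of $\Gamma_V$ that preserves the orientation of $V$, we can therefore rewrite (\ref{cover}) as
\begin{equation}
\label{cover2}
\m P=\Gamma_V^+\backslash\Omega^+(V)\ \longrightarrow\ \m D=\Gamma_V^+\backslash X .
\end{equation}

\section{The Boundary Divisor and Flat Bundles}
\label{base}

By (\ref{coord}), the point $(\tau,z)$ records exactly the restriction of $(\omega,\cdot)$ to $V^\perp$. In other words, $X$ is the open subset of $\mathbb P\,{\rm Hom}(V^\perp,\Cee)$ consisting of the forms $\ell$ with $\ell(f)/\ell(e)\in\Hee$, and $g\in\Gamma_V^+$ acts on it by $\ell\mapsto\ell\circ g^{-1}$. The geometric meaning is visible here: $\ell$ defines an elliptic curve $E=\Cee/\ell(V)$ and a homomorphism $V^\perp/V\to E$, which is the holonomy datum of a flat bundle.

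Let $O^+(V^\perp)$ be the group of automorphisms of the degenerate lattice $V^\perp$ that preserve the pairing and the orientation of its radical $V$.

\begin{lem}
\label{witt}
The restriction map $\Gamma_V^+\to O^+(V^\perp)$ is onto, and its kernel is $U_\Zee$.
\end{lem}

\begin{proof}
Let $h\in O^+(V^\perp)$. The sublattice $h(\Lambda)$ is unimodular, so $L=M\oplus h(\Lambda)$, where $M=h(\Lambda)^\perp$ is even, unimodular of rank four and contains $V$. Lemma \ref{split} completes $he,hf$ by two vectors of $M$. Sending $e',f'$ to these two vectors extends $h$ to a map $L\to L$ which preserves the pairing. Such a map has determinant $\pm1$, so it lies in $\Gamma_V^+$.

The group $U_\Zee$ fixes $V^\perp$ pointwise. Conversely, if $g$ does so, then $g-1$ takes values in $(V^\perp)^\perp=V$. Since $ge'$ and $gf'$ are isotropic and orthogonal, it follows that $ge'=e'+kf$ and $gf'=f'-ke$ for some $k\in\Zee$. Thus $g=\exp(kN)$.
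\end{proof}

\begin{prop}
\label{exact}
The action of $\Gamma_V^+$ on $X$ induces an isomorphism $\Gamma_V^+/\{\pm1\}U_\Zee\simeq\Pi$. In particular, $\m D\simeq\m M_{E,G}$.
\end{prop}

\begin{proof}
Since $V^\perp=V\oplus\Lambda$ and $\Lambda$ is self-dual, the elements of $O^+(V^\perp)$ are exactly the maps
\begin{equation}
\label{h}
h(e)=de+cf,\qquad h(f)=be+af,\qquad h(\lambda)=w^{-1}\lambda+(q_1\cdot\lambda)e+(q_2\cdot\lambda)f,
\end{equation}
with parameters as in (\ref{pi}). By (\ref{coord}), the map $\ell\mapsto\ell\circ h$ is the transformation (\ref{pi}). As $X$ is open in a projective space, this map is the identity precisely when $h$ is a scalar, that is, when $h=\pm1$. Now apply Lemma \ref{witt}.
\end{proof}

\section{The Parabolic Cover as a Theta Fibration}
\label{theta}

\subsection{A Sum over Isotropic Vectors}

\begin{dfn}
For a positively oriented basis $u_1,u_2$ of $V$, let
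$$
R(u_1,u_2)=\{r\in L\mid(r,r)=0,\ (r,u_1)=0,\ (r,u_2)=1\}\,/\,\Zee u_1 .
$$
For a vector $\omega\in L_\Cee$ with $[\omega]\in\Omega^+(V)$, put
$$
\Phi_{u_1,u_2}(\omega)=\frac1{(\omega,u_1)^8}\sum_{r\in R(u_1,u_2)}\ex\left(\frac{(\omega,r)}{(\omega,u_1)}\right).
$$
\end{dfn}

\noindent Adding $u_1$ to $r$ changes the argument of $\ex$ by $1$, so each term is well defined. The expression is homogeneous of degree $-8$ in $\omega$. It involves only the lattice and the basis, and therefore, term by term,
\begin{equation}
\label{transport}
\Phi_{gu_1,gu_2}(g\omega)=\Phi_{u_1,u_2}(\omega)\qquad\text{for all } g\in\Gamma_V^+ .
\end{equation}

\begin{prop}
\label{key}
The sum $\Phi=\Phi_{u_1,u_2}$ converges absolutely and does not depend on the oriented basis. It is invariant under $\Gamma_V^+$, and
\begin{equation}
\label{first}
\Phi\bigl(\omega(\tau,z,\rho)\bigr)=\ex(\rho)\,\Theta(\tau,z).
\end{equation}
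\end{prop}

\begin{proof}
The classes in $R(e,f)$ have unique representatives $f'+\lambda+\frac12\lambda^2f$ with $\lambda\in\Lambda$. Those in $R(f,-e)$ have unique representatives $-e'+\lambda-\frac12\lambda^2e$. Pairing these vectors with $\omega=\omega(\tau,z,\rho)$ gives
$$
\Phi_{e,f}(\omega)=\ex(\rho)\sum_{\lambda\in\Lambda}\ex\left(z\cdot\lambda+\tfrac12\tau\lambda^2\right),
\qquad
\Phi_{f,-e}(\omega)=\ex(\rho)\sum_{\lambda\in\Lambda}\tau^{-8}\,\ex\left(-\frac{(z-\lambda)^2}{2\tau}\right).
$$
Both series converge absolutely, and they are the two sides of the Poisson summation formula for the self-dual lattice $\Lambda$. Indeed, on the $16$-dimensional space $\Lambda_\Ree$ the Gaussian $y\mapsto\ex(z\cdot y+\frac12\tau y^2)$ has Fourier transform $y\mapsto(\tau/i)^{-8}\ex\bigl(-(z-y)^2/(2\tau)\bigr)$, and $i^8=1$. Hence $\Phi_{e,f}=\Phi_{f,-e}$.

By Lemma \ref{witt}, every oriented basis has the form $ge,gf$ with $g\in\Gamma_V^+$. So (\ref{transport}) gives convergence, and the identity $\Phi_{u_1,u_2}=\Phi_{u_2,-u_1}$, for every oriented basis. We also have $\Phi_{u_1,u_2}=\Phi_{u_1,u_1+u_2}$, because $R(u_1,u_2)=R(u_1,u_1+u_2)$. These two changes of basis generate ${\rm SL}_2(\Zee)$, so $\Phi$ is independent of the basis. Equation (\ref{transport}) now says that $\Phi(g\omega)=\Phi(\omega)$.
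\end{proof}

\subsection{Identification with the Character Fibration}

\begin{proof}[Proof of Theorem \ref{main}]
The element $-1$ acts trivially on $\Omega^+(V)$. By Proposition \ref{exact} and (\ref{triv}), the group $\Pi$ therefore acts on $\Omega^+(V)/U_\Zee=X\times\Cee^*$, and (\ref{cover2}) is the quotient of $X\times\Cee^*\to X$ by this action. It remains to show that the action is (\ref{action}).

Let $g\in\Gamma_V^+$ induce $\gamma\in\Pi$, and write the restriction of $g^{-1}$ to $V^\perp$ as in (\ref{h}). For $\omega=\omega(x,\rho)$ we have $(g\omega,e)=(\omega,g^{-1}e)=c\tau+d$. Thus $g\omega=(c\tau+d)\,\omega(\gamma x,\rho')$, where $\rho'$ depends holomorphically on $(x,\rho)$. Put $t=\ex(-\rho)$ and $t'=\ex(-\rho')$. By (\ref{first}) and homogeneity, the equality $\Phi(\omega)=\Phi(g\omega)$ reads
$$
\frac{\Theta(x)}{t}=\frac{\Theta(\gamma x)}{(c\tau+d)^8\,t'} .
$$
In view of (\ref{phi}), this says that $t'=\varphi_\gamma(x)\,t$ on the dense set where $\Theta(x)\neq0$. By continuity the equality holds everywhere.

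So (\ref{triv}) is an isomorphism of $\Pi$-equivariant holomorphic $\Cee^*$-bundles over $X$, with $\exp(sN)$ acting as the scalar $\ex(-s)$. Passing to the quotients gives $\m P\simeq\m Z^*$ over $\m D\simeq\m M_{E,G}$.
\end{proof}

\begin{rem}
\label{eta}
Two points of normalization deserve mention.
\begin{enumerate}
\item In \cite{cm}, the fibration defined by (\ref{values}) is also described as the one supporting the character $\Theta/\eta^{16}$, where $\eta$ is Dedekind's function. This description holds only up to a cube root of unity, since $\eta(\tau+1)^{16}=\ex(2/3)\,\eta(\tau)^{16}$. The theorem must be read with the factors (\ref{values}), for which it is proved both there and here. Indeed, the map $(\tau,z)\mapsto(-1/(\tau+1),\,z/(\tau+1))$ fixes $(\ex(1/3),0)$. At that point its factor (\ref{values}) is $1$, whereas its factor for $\Theta/\eta^{16}$ is $\ex(-2/3)$, so the two equivariant bundles differ.
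\item The zero-section of $\m P$ lies at $1/t=\ex(\rho)=0$. The line fibration obtained by attaching it is thus the dual of $\m Z$.
\end{enumerate}
\end{rem}

\section{Short Vectors and the Duality}
\label{nbhd}

\subsection{The Hodge Norm}

A period $[\omega]\in\Omega$ splits $L_\Ree$ into the positive plane spanned by the real and imaginary parts of $\omega$, and its negative-definite complement. Write $u=u_++u_-$ accordingly. The Hodge norm is the Euclidean norm defined by
$$
\|u\|^2=(u_+,u_+)-(u_-,u_-)=\frac{4\,|(\omega,u)|^2}{(\omega,\bar\omega)}-(u,u).
$$
Let $\m U_V\subset\Omega$ be the set of periods for which $V$ contains two independent vectors of norm less than $1$. This set is open, and $g\,\m U_V=\m U_{gV}$ for all $g\in\Gamma$.

\begin{lem}
\label{short}
If $V$ and $W$ are distinct primitive isotropic sublattices of rank two, then $\m U_V$ and $\m U_W$ are disjoint.
\end{lem}

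\begin{proof}
If $u,u'\in L$ have norm less than $1$, then $|(u,u')|\le\|u\|\,\|u'\|<1$ by the Cauchy--Schwarz inequality, so the integer $(u,u')$ is zero. If $\m U_V$ met $\m U_W$, the space $V_\Ree+W_\Ree$ would therefore be isotropic. In signature $(2,18)$ an isotropic space has dimension at most two. Hence $V_\Ree=W_\Ree$, and $V=W$ by primitivity.
\end{proof}

On $\Omega\cap\Omega^+(V)$, formula (\ref{vol}) gives $\|me+nf\|^2=|m+n\tau|^2/(v\im\tau)$. It follows that
\begin{equation}
\label{region}
\m U_V\cap\Omega^+(V)=\{v>\mu(\tau)\},\qquad
\mu(\tau)=\min_{p_1,p_2}\ \frac{\max(|p_1|^2,|p_2|^2)}{\im\tau},
\end{equation}
where $p_1,p_2$ run over the $\Ree$-independent pairs in $\Zee+\tau\Zee$. The function $\mu$ is invariant under ${\rm SL}_2(\Zee)$ and equals $|\tau|^2/\im\tau$ on the standard fundamental domain.

\subsection{Comparison with the Heterotic Moduli Space}

\begin{proof}[Proof of Theorem \ref{duality}]
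Consider the open subset $\m V=\Gamma_V\backslash\m U_V$ of $\m P$. Modulo $U_\Zee$, the region (\ref{region}) is
$$
0<|\ex(\rho)|<\exp\left(-2\pi\mu(\tau)-\pi\,\frac{(\im z)^2}{\im\tau}\right).
$$
The function $\mu$ is locally bounded, since $\mu(\tau)\le\max(1,|\tau|^2)/\im\tau$. The part of $\m U_V$ in $\Omega^-(V)$ is a $\Gamma_V$-translate of (\ref{region}). Hence $(\m U_V/U_\Zee)\cup\m B(V)$ is an open neighborhood of the zero-section $\m B(V)$, and $\m V$ is a punctured open neighborhood of the zero-section of $\m P$.

By Lemma \ref{short}, the set $\Gamma\cdot\m U_V$ is the disjoint union of the open sets $g\,\m U_V$ with $g\in\Gamma/\Gamma_V$. Therefore the natural map
$$
\m V=\Gamma_V\backslash\m U_V\ \longrightarrow\ \m V'=\Gamma\backslash(\Gamma\cdot\m U_V)\subset\m M_{K3}
$$
is an isomorphism of analytic spaces onto an open subset. The union $\m V'\cup\m D$ is open in $\overline{\m M}_{K3}$, because its preimage in each disc bundle of section \ref{periods} is open. Away from the zero-section this is clear. The preimage meets the zero-section only in the bundles attached to the sublattices $gV$, and there it contains the translate by $g$ of the neighborhood just found.

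Thus the punctured neighborhood $\m V'$ of $\m D$ is isomorphic to $\m V\subset\m P$. Finally, $\m P\simeq\m Z^*\simeq\m M^G_{\rm het}$ by Theorems \ref{main} and \ref{het}.
\end{proof}

In Narain's parameterization of the period domain (see \cite{narain} and the appendix of \cite{cm}), the function $v$ is a positive constant multiple of the area of the heterotic torus. The duality thus holds on the explicit large volume region $v>\mu(\tau)$.

\begin{rem}
This region cannot be replaced by $v>\kappa\,\mu(\tau)$ with $0<\kappa<1$. By (\ref{omega}), the isometry that exchanges $f$ and $f'$ sends $\omega(is,0,is')$ to $\omega(is',0,is)$. For $1<s<s'$ these periods lie over different points of $\m M_{E,G}$, yet they have the same image in $\m M_{K3}$. Their values of $v/\mu$ are $s'/s$ and $s/s'$, and both tend to $1$ as $s'\to s$.
\end{rem}

\end{document}
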